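\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\QV}{\langle M\rangle}

\title{Ordered eigenvalues as first-passage times:\\
a short proof of the ``$1/6$'' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tian, Riser and Kanzieper showed that, for $\beta=2$, the number variance
exceeds the variance of the $L$-th ordered eigenvalue by $1/6$ in the limit
$L\to\infty$, and they found the correction up to $o(L^{-2})$. We give a short
proof of their expansion, with a smaller remainder. It rests on the observation
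that the $L$-th ordered eigenvalue has the law of the time at which the
Killip--Stoiciu phase diffusion completes $L$ turns. The two variances are then
obtained by stopping one martingale at two different times, and $1/6$ is the
variance of a rounding error. The argument works for every $\beta>0$, and it
also proves the conjectures of the same authors for $\beta=1$ and $4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random matrix theory is the standard model for spectral fluctuations in chaotic
quantum systems~\cite{BGS,Mehta}. Its unfolded bulk spectrum is the
${\rm Sine}_\beta$ process~\cite{KS,VV09}, a simple, translation-invariant point
process on the line, which we normalize to unit density. The values
$\beta=1,2,4$ give the three Dyson symmetry classes. Following Ref.~\cite{RTK},
one may probe this process with {\it ordinary} statistics, which ignore the
labels of the levels, or with {\it ordered} ones, which depend on them. We shall
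compare one statistic of each kind.

(i) The ordinary statistic is the number $\N(s)$ of levels in $(0,s]$. Its
variance is an integral of the two-point function and is classical; see
Eqs.~(5.12)--(5.13) of Ref.~\cite{Brody}, written here as in Ref.~\cite{TRK}.
With $x=2\pi s$ and Euler's constant $\gamma$,
\begin{align}
\var_2[\N(s)]&=\frac1{\pi^2}\Big\{\log x+\gamma+1-\cos x-{\rm Ci}(x)
   -x\Big({\rm Si}(x)-\frac\pi2\Big)\Big\},\label{nv2}\\
\var_1[\N(s)]&=2\,\var_2[\N(s)]
   +\Big(\frac{{\rm Si}(\pi s)}{\pi}-\frac12\Big)^2-\frac14,\label{nv1}\\
\var_4[\N(s)]&=\frac12\,\var_2[\N(2s)]
   +\Big(\frac{{\rm Si}(2\pi s)}{2\pi}\Big)^2.\label{nv4}
\end{align}

(ii) The ordered statistic is the distance $\lambda_L$ between a typical level
and the $L$-th level above it. ``Typical'' refers to the Palm
distribution~\cite{DVJ}. That is, if $d_L(y)$ is this distance for the level
$y$, then for every measurable $F\ge0$,
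\begin{equation}\label{palm}
\E\sum_{{\rm levels}\ y}F\big(y,d_L(y)\big)
   =\int_{\mathbb R}dy\;\E\,F(y,\lambda_L).
\end{equation}

French, Mello and Pandey~\cite{FMP} argued heuristically in 1978 that
\begin{equation}
\Delta_\beta(L)=\var_\beta[\N(L)]-\var_\beta[\lambda_L]
\end{equation}
should be close to $1/6$. For $\beta=2$, the limit and its leading corrections
were recently obtained by Tian, Riser and Kanzieper~\cite{TRK}. Their starting
point is an expansion of the spacing auto-covariances up to
$o(\ell^{-4})$~\cite{RTK}, which comes from the Painlev\'e~V description of the
power spectrum~\cite{RK}. They sum it with the help of two sum rules. The second
rule, which fixes the constant $1/6$, calls for estimates on cumulants of
$\N(s)$ of every order.

The proof below needs none of these ingredients. Apart from the number variance
formulas above, all we take from random matrix theory is the construction of
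${\rm Sine}_\beta$ by Killip and Stoiciu~\cite{KS}. There, $\N(s)$ is distributed
as a random rounding of a diffusion $X_s=s+M_s$, where $M$ is a martingale. We
show that $\lambda_L$ is distributed as the time $T_L$ at which $X$ reaches $L$.
Writing $\QV$ for the quadratic variation and $\{\cdot\}$ for the fractional
part, we arrive at the exact formulas
\begin{equation}\label{idea}
\var_\beta[\N(L)]=\E\QV_L+\E\big[\{X_L\}(1-\{X_L\})\big],
\qquad \var_\beta[\lambda_L]=\E\QV_{T_L}.
\end{equation}
Since $\QV$ grows logarithmically and $T_L$ is close to $L$, the quadratic
variations nearly cancel in the difference. The term that is left tends to
$\int_0^1u(1-u)\,du=1/6$. A second-order Taylor expansion about $T_L=L$ gives the
correction.

Several of the ideas involved have appeared before. The fact that such a phase
never undoes a completed turn is in Ref.~\cite{VV09}, and Holcomb and
Valk\'o~\cite{HV} used the corresponding hitting times to study large deviations.
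The discrete Pr\"ufer phase was used to estimate the number variance in
Refs.~\cite{NV,FTW}. The closest work is that of Li, Qu, Valk\'o and
Vir\'ag~\cite{LQVV}. A remark in their Section~5 computes the number variance by
the conditioning behind the first formula in Eq.~\eqref{idea}. Their Theorem~2
identifies the pair correlation function with the density of the phase at zero,
and our first-passage identity may be viewed as a neighbor-by-neighbor
counterpart of it. We have not found this identity, or its use for
$\var_\beta[\lambda_L]$, in the literature.

Section~\ref{sec:results} states the results, and Section~\ref{sec:num} compares
them with published numerical data. Section~\ref{sec:proofs} contains the
proofs.

\section{Main results}\label{sec:results}

Throughout, $L$ is a positive integer, $\beta>0$ is fixed, and implied constants
may depend on $\beta$. The first statement is Theorem~2.1 of Ref.~\cite{TRK},
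with the remainder $o(L^{-2})$ improved.

\begin{theorem}\label{thm}
As $L\to\infty$,
\begin{equation}\label{D2}
\Delta_2(L)=\frac16+\frac1{2\pi^4L^2}
  \Big(\log(2\pi L)+\gamma-\frac{\pi^2+9}{6}\Big)
  +O\Big(\frac{\log^{3/2}L}{L^3}\Big).
\end{equation}
\end{theorem}

\noindent
We deduce it from an expansion that holds for all $\beta$.

\begin{proposition}\label{prop:var}
For every $\beta>0$ there is a constant $v_\beta$ such that, with
$\Lambda_\beta(s)=\log(2\pi s)+\gamma+1+v_\beta$,
\begin{equation}\label{nv-beta}
\var_\beta[\N(s)]=\frac{2}{\beta\pi^2}\Lambda_\beta(s)+o(1),\qquad s\to\infty,
\end{equation}
and, as $L\to\infty$,
\begin{multline}\label{ov-beta}
\var_\beta[\lambda_L]=\frac{2}{\beta\pi^2}\Lambda_\beta(L)-\frac16\\
 -\frac{2}{\beta^2\pi^4L^2}
  \Big(\Lambda_\beta(L)-\frac{\beta\pi^2}{12}-\frac{(\beta+2)^2}{4\beta}\Big)
 +O\Big(\frac{\log^{3/2}L}{L^3}\Big).
\end{multline}
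In particular, $\Delta_\beta(L)\to1/6$ for every $\beta>0$.
\end{proposition}

\noindent
Both statements are proven in Section~\ref{sec:expansion}. To formulate the
identity behind them, let $B$ be a standard Brownian motion and let $X$ be the
Killip--Stoiciu phase, measured in turns (see Section~\ref{sec:passage}):
\begin{equation}\label{sde}
dX_s=ds+\sqrt{\frac{2\kappa}{s}}\,\sin(\pi X_s)\,dB_s,\qquad
X_s\ge X_0=0,\quad \E X_s=s,\qquad \kappa=\frac{2}{\beta\pi^2}.
\end{equation}
Put $M_s=X_s-s$ and $T_L=\inf\{s\ge0:X_s=L\}$.

\begin{proposition}[First-passage identity]\label{prop:fp}
For each $L$, the random variables $\lambda_L$ and $T_L$ have the same law.
Moreover, for every fixed $p\ge2$,
\begin{equation}\label{T-moments}
\E T_L=L,\qquad \var[T_L]=\E\QV_{T_L},\qquad \E|T_L-L|^p=O(\log^{p/2}L).
\end{equation}
\end{proposition}

\noindent
The proof is in Section~\ref{sec:passage}. Nothing is claimed about joint laws
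for different values of $L$.

Proposition~\ref{prop:var} has two further consequences, neither of which is
needed for Theorem~\ref{thm}.

\begin{corollary}[$\beta=1$ and $4$]\label{cor:14}
One has $v_1=-\pi^2/8$ and $v_4=\log2+\pi^2/8$. Up to errors
$O(L^{-3}\log^{3/2}L)$,
\begin{align}
\Delta_1(L)&=\frac16+\frac{2}{\pi^4L^2}
   \Big(\log(2\pi L)+\gamma-1-\frac{5\pi^2}{24}\Big),\label{D1}\\
\Delta_4(L)&=\frac16-\frac1{8\pi^2L}+\frac{1}{8\pi^4L^2}
   \Big(\log(4\pi L)+\gamma-1-\frac{5\pi^2}{24}\Big).\label{D4}
\end{align}
\end{corollary}

\begin{corollary}[Sum rule]\label{cor:sum}
Let $\delta I_\ell^{(\beta)}={\rm cov}(\lambda_1,\lambda_{\ell+1}-\lambda_\ell)$
be the spacing auto-covariances. For every $\beta>0$,
\begin{equation}\label{sumrule}
\sum_{\ell=1}^\infty\ell\Big(\delta I^{(\beta)}_\ell+\frac1{\beta\pi^2\ell^2}\Big)
 =\frac1{12}-\frac{v_\beta+\log(2\pi)}{\beta\pi^2}.
\end{equation}
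\end{corollary}

\noindent
See Section~\ref{sec:expansion} for the proofs. Proposition~\ref{prop:var} and
these corollaries establish Conjectures~A, B and~C of Ref.~\cite{TRK}.

\section{Numerical comparison and discussion}\label{sec:num}

Table~\ref{tab} sets our expansions against the Fredholm determinant
computations reported in Ref.~\cite{TRK}. The comparison plays no part in the
proofs. The columns for $\beta=1$ and $4$ test the $L^{-2}$ terms, for which
Ref.~\cite{TRK} conjectured only an order of magnitude. They thus give an
independent check of the $\beta$-dependence in Eq.~\eqref{ov-beta}.

\begin{table}[ht]
\centering
\caption{Deviations from $1/6$, in units of $10^{-6}$. The numerical values are
taken from Table~1 of Ref.~\cite{TRK}.}\label{tab}
\medskip
\begin{tabular}{rcccccc}
\toprule
&\multicolumn{2}{c}{$\Delta_1-1/6$}&\multicolumn{2}{c}{$\Delta_2-1/6$}
&\multicolumn{2}{c}{$\Delta_4+(8\pi^2L)^{-1}-1/6$}\\
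\cmidrule(lr){2-3}\cmidrule(lr){4-5}\cmidrule(lr){6-7}
$L$&Eq.~\eqref{D1}&numerics&Eq.~\eqref{D2}&numerics&Eq.~\eqref{D4}&numerics\\
\midrule
10 &341 &342 &80.7&81.0&30.2&30.9\\
20 &121 &121 &29.1&29.1&9.78&9.86\\
50 &26.9&26.9&6.53&6.53&2.03&2.04\\
100&8.14&8.14&1.99&1.99&--&--\\
\bottomrule
\end{tabular}
\end{table}

\section{Proof of main results}\label{sec:proofs}

Section~\ref{sec:passage} proves the first-passage identity, and
Section~\ref{sec:expansion} turns it into the expansions. Two applications of
It\^o's formula are postponed to Section~\ref{sec:avg}. Besides that formula, we
use optional stopping and the Burkholder--Davis--Gundy inequality~\cite{RY}. We
write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\subsection{The phase diffusion and the first-passage identity}
\label{sec:passage}

{\it The Killip--Stoiciu construction.}---We use the following result of
Ref.~\cite{KS} (Definition~1.10 and Section~4, in particular Proposition~4.5; see
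also Theorems~27 and~28 of Ref.~\cite{VV17}). Let $Z=B_1+iB_2$, with $B_1$ and
$B_2$ independent standard Brownian motions. For each real $x$, the equation
\begin{equation}\label{KS}
d\Psi=x\,dt+\frac{2}{\sqrt{\beta t}}\,{\rm Im}\big[(e^{i\Psi}-1)\,dZ\big],
\qquad\Psi(0;x)=0,
\end{equation}
has a unique solution with $x\Psi(t;x)\ge0$ and $\E\Psi(t;x)=xt$. The function
$x\mapsto\Psi(1;x)$ is nondecreasing and vanishes at $0$. The preimage under this
function of an independent, uniformly distributed translate of $2\pi\mathbb Z$ is
the ${\rm Sine}_\beta$ process of density $1/(2\pi)$.

By Brownian scaling and uniqueness, $\Psi(1;2\pi s)$ has the law of
$\Psi(s;2\pi)$. We set
\[
\theta_s=\Psi(s;2\pi),\qquad X_s=\frac{\theta_s}{2\pi},\qquad
w(\theta)=1-\cos\theta .
\]
Then $X$ satisfies Eq.~\eqref{sde} with $dB={\rm Re}[e^{i\theta/2}dZ]$, so that
\begin{equation}\label{qv}
\QV_s=\kappa\int_0^s\frac{du}{u}\,w(\theta_u).
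\end{equation}
Counting the points of the translated lattice gives, for each fixed $s$,
\begin{equation}\label{round}
\N(s)\overset{d}{=}\lfloor X_s+U\rfloor,
\end{equation}
where $U$ is uniform on $[0,1)$ and independent of $X$. Note that
$\lfloor x+U\rfloor$ has mean $x$ and variance $\{x\}(1-\{x\})$.

\begin{proof}[Proof of Proposition~\ref{prop:fp}]
Write $T=T_L$.

\smallskip\noindent
{\it (i) Moments.} Let $p\ge1$. Since $0\le w(\theta)\le\min(2,\theta)$ for
$\theta\ge0$ and $\E\theta_u=2\pi u$, we have $\|w(\theta_u)\|_p=O(u^{1/p})$.
Equation~\eqref{qv} and Minkowski's inequality give
\begin{equation}\label{qv-bound}
\|\QV_1\|_p<\infty,\qquad \QV_s\le\QV_1+2\kappa\log_+s .
\end{equation}
Thus $M$ is a square-integrable martingale. Optional stopping yields
$\E[T\wedge s]=\E X_{T\wedge s}\le L$, whence $\E T\le L$. Since
$\log_+T\le\log L+p\,(T/L)^{1/p}$, it follows that
$\|\QV_T\|_p=O(1+\log L)$. The martingale $M$ stopped at $T$ is therefore bounded
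in $L^2$, and its terminal value is
\[
M_T=L-T .
\]
The three claims in Eq.~\eqref{T-moments} now follow from $\E M_T=0$,
$\E M_T^2=\E\QV_T$, and the Burkholder--Davis--Gundy bound
$\E|M_T|^p\le C_p\,\E\QV_T^{p/2}$.

\smallskip\noindent
{\it (ii) The phase does not fall back below $L$.} Put $Y=X-L$. Because $L$ is an
integer, $|\sin(\pi X)|\le\pi|Y|$. Hence, after the time $T>0$, Eq.~\eqref{sde}
reads $dY=ds+hY\,dB$ with $Y_T=0$, where $h$ is adapted and
$|h|\le\pi\sqrt{2\kappa/T}$. Variation of constants gives
\[
Y_s=\mathcal E_s\int_T^s\frac{du}{\mathcal E_u}\ge0,\qquad
\mathcal E_s=\exp\Big(\int_T^sh\,dB-\frac12\int_T^sh^2\,du\Big).
\]
Consequently $(X_s-L)_+=X_s-X_{s\wedge T}$ for all $s$, and optional stopping
gives
\begin{equation}\label{call-T}
\E(X_s-L)_+=\E(s-T)_+ .
\end{equation}

\smallskip\noindent
{\it (iii) Counting levels.} There are exactly $(\N(s)-L)_+$ levels $y\in(0,s]$
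with $y+d_L(y)\le s$. By Eq.~\eqref{palm},
\begin{equation}\label{call-lambda}
\E(\N(s)-L)_+=\int_0^sdy\,\Prob(\lambda_L\le s-y)=\E(s-\lambda_L)_+ .
\end{equation}
The number $\lfloor x+U\rfloor$ is at least $L$ if $x\ge L$, and at most $L$
otherwise. Its mean is $x$, so $\E(\lfloor x+U\rfloor-L)_+=(x-L)_+$. By
Eq.~\eqref{round}, the left-hand sides of Eqs.~\eqref{call-T} and
\eqref{call-lambda} therefore coincide. Thus $\E(s-T)_+=\E(s-\lambda_L)_+$ for all
$s\ge0$, and right derivatives in $s$ give
$\Prob(T\le s)=\Prob(\lambda_L\le s)$.
\end{proof}

\subsection{The two variances and proof of the ``$1/6$'' formula}
\label{sec:expansion}

Lemma~\ref{lem:avg} below provides a constant $a_\beta$ and a smooth function
$\Phi$ on $[0,\infty)\times\mathbb R$ such that, uniformly over integrable
stopping times $\tau$,
\begin{equation}\label{stopped}
\E\QV_\tau=a_\beta+\kappa\,\E\,\Phi(\tau,\theta_\tau)
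   +O\big(\|(1+\tau)^{-3}\|_2\big).
\end{equation}
The function $\Phi$ is $2\pi$-periodic in $\theta$, and for $s\ge1$ it has the
form
\begin{equation}\label{Phi}
\Phi(s,\theta)=\log s+\sum_{j=1}^3\frac{g_j(\theta)}{(2\pi s)^j},\qquad
g_1(0)=0,\quad g_2(0)=\Big(1+\frac2\beta\Big)^2,
\end{equation}
with trigonometric polynomials $g_j$. We apply Eq.~\eqref{stopped} twice.

\begin{proof}[Proof of Proposition~\ref{prop:var}]
{\it (i) Stopping at a fixed time.} Conditioning on $X_s$ in Eq.~\eqref{round},
we find
\[
\var_\beta[\N(s)]=\E\QV_s+\E\big[\{X_s\}(1-\{X_s\})\big].
\]
By Eq.~\eqref{stopped} with $\tau=s$, the first term is
$a_\beta+\kappa\log s+O(1/s)$. By Lemma~\ref{lem:unif} below, $\{X_s\}$ becomes
uniformly distributed, so the second term tends to $1/6$. This proves
Eq.~\eqref{nv-beta}, with $v_\beta$ defined by
\begin{equation}\label{const}
a_\beta+\kappa\log s=\kappa\Lambda_\beta(s)-\frac16 .
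\end{equation}

\noindent
{\it (ii) Stopping at $T=T_L$.} Write $V_L=\var_\beta[\lambda_L]$. By
Proposition~\ref{prop:fp},
\[
V_L=\E(T-L)^2=\E\QV_T=O(\log L).
\]
Markov's inequality with $p=8$ gives $\Prob(T<L/2)=O(L^{-6})$, and hence
$\|(1+T)^{-3}\|_2=O(L^{-3})$. At time $T$ the phase is known exactly:
$\theta_T=2\pi L$. With $f(s)=\Phi(s,0)$, Eq.~\eqref{stopped} therefore becomes
\[
V_L=a_\beta+\kappa\,\E f(T)+O(L^{-3}).
\]
Expand $f(T)$ to second order about $L=\E T$. Since $|f'''(s)|\le C(1+s)^{-3}$,
the remainder is at most $C'|T-L|^3\big(L^{-3}+\mathbf 1_{\{T<L/2\}}\big)$. Its
mean is $O(L^{-3}\log^{3/2}L)$, by Eq.~\eqref{T-moments} and the Cauchy--Schwarz
inequality. Also,
\[
f(L)=\log L+\frac{(1+2/\beta)^2}{4\pi^2L^2}+O(L^{-3}),\qquad
f''(L)=-\frac1{L^2}+O(L^{-4}).
\]
Altogether,
\begin{equation}\label{self}
V_L=a_\beta+\kappa\log L
  -\frac{\kappa}{2L^2}\Big(V_L-\frac{(1+2/\beta)^2}{2\pi^2}\Big)
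  +O\Big(\frac{\log^{3/2}L}{L^3}\Big).
\end{equation}
In particular, $V_L=a_\beta+\kappa\log L+O(L^{-2}\log L)$. Inserting this on the
right of Eq.~\eqref{self} and using Eq.~\eqref{const} gives Eq.~\eqref{ov-beta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
As $x\to\infty$ along multiples of $\pi$, integration by parts gives
\begin{equation}\label{sici}
{\rm Ci}(x)=-\frac{\cos x}{x^2}+O(x^{-4}),\qquad
{\rm Si}(x)=\frac\pi2-\frac{\cos x}{x}+\frac{2\cos x}{x^3}+O(x^{-5}).
\end{equation}
Equation~\eqref{nv2} then reads
\[
\var_2[\N(L)]=\frac1{\pi^2}\big(\log(2\pi L)+\gamma+1\big)
   -\frac1{4\pi^4L^2}+O(L^{-4}),
\]
so that $v_2=0$. Subtracting Eq.~\eqref{ov-beta} at $\beta=2$ leaves
\[
\Delta_2(L)=\frac16+\frac1{2\pi^4L^2}
 \Big(\Lambda_2(L)-\frac{\pi^2}6-2-\frac12\Big)
 +O\Big(\frac{\log^{3/2}L}{L^3}\Big),
\]
which is Eq.~\eqref{D2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:14}]
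Equations~\eqref{nv1}, \eqref{nv4} and \eqref{sici} give, up to $O(L^{-3})$,
\begin{align*}
\var_1[\N(L)]&=\frac2{\pi^2}\Big(\log(2\pi L)+\gamma+1-\frac{\pi^2}8\Big)
   +\frac1{2\pi^4L^2},\\
\var_4[\N(L)]&=\frac1{2\pi^2}\Big(\log(4\pi L)+\gamma+1+\frac{\pi^2}8\Big)
   -\frac1{8\pi^2L}+\frac1{32\pi^4L^2}.
\end{align*}
Read off $v_1$ and $v_4$, and subtract Eq.~\eqref{ov-beta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Under the Palm distribution the spacings are stationary~\cite{DVJ}. Hence
$2\,\delta I^{(\beta)}_\ell=V_{\ell+1}-2V_\ell+V_{\ell-1}$ for $\ell\ge1$, with
$V_0=0$. Summing by parts, as in Section~3 of Ref.~\cite{TRK}, and using
Eq.~\eqref{ov-beta}, we get
\[
2\sum_{\ell=1}^{L-1}\ell\,\delta I^{(\beta)}_\ell=L(V_L-V_{L-1})-V_L
 =\kappa-\kappa\Lambda_\beta(L)+\frac16+o(1).
\]
Add $\kappa\sum_{\ell<L}\ell^{-1}=\kappa(\log L+\gamma)+o(1)$ and divide by two.
\end{proof}

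\subsection{Averaging over the phase}\label{sec:avg}

It remains to prove the two lemmas. The first is an instance of the perturbed
test function method~\cite{PSV}.

\begin{lemma}\label{lem:avg}
There are a constant $a_\beta$ and a smooth function $\Phi$ on
$[0,\infty)\times\mathbb R$, $2\pi$-periodic in $\theta$, for which
Eqs.~\eqref{stopped} and \eqref{Phi} hold.
\end{lemma}

\begin{proof}
Put $b=2\pi^2\kappa=4/\beta$. The process $(s,\theta_s)$ has generator
\[
\mathcal G=\partial_s+2\pi\,\partial_\theta+\frac bs\,w(\theta)\,\partial_\theta^2 .
\]
A function $\Phi=\log s+\sum_{j=1}^3g_j(\theta)(2\pi s)^{-j}$ with smooth periodic
$g_j$ satisfies $\mathcal G\Phi=w/s+O(s^{-4})$ provided that
\[
g_1'=w-1,\qquad g_2'=g_1-bwg_1'',\qquad g_3'=2g_2-bwg_2''.
\]
The first two equations are solved by
\[
g_1=-\sin\theta,\qquad g_2=A-w-\frac b2w^2,
\]
for any constant $A$. The third has a periodic solution exactly when its
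right-hand side has mean zero. Denote the mean over a period by a bar. Then
$\overline{w}=1$, $\overline{w^2}=3/2$, and
\[
\overline{wg_2''}=-\overline{w'g_2'}=\overline{(1+bw)\sin^2\theta}=\frac{1+b}2 .
\]
The condition is thus $2(A-1-3b/4)=b(1+b)/2$, that is, $A=(1+b/2)^2$. This is the
value of $g_2(0)$ stated in Eq.~\eqref{Phi}.

Multiply this $\Phi$ by a smooth function of $s$ that vanishes on $[0,1/2]$ and
equals $1$ on $[1,\infty)$, and keep the name $\Phi$. Put
$r=w/s-\mathcal G\Phi$. Then $|r|\le Cs^{-4}$ for $s\ge1$, and $|r|\le C+w/s$ for
$s\le1$. By Eq.~\eqref{qv}, the integral $R_s=\int_s^\infty r(u,\theta_u)\,du$
obeys
\begin{equation}\label{R}
|R_s|\le C'\,(1+\QV_1)\,(1+s)^{-3},\qquad s\ge0 .
\end{equation}
It\^o's formula gives
\[
\frac1\kappa\QV_\tau=\Phi(\tau,\theta_\tau)+R_0-R_\tau
   -2\pi\int_0^\tau\partial_\theta\Phi(u,\theta_u)\,dM_u .
\]
The stochastic integral has mean zero, because $\partial_\theta\Phi$ is bounded
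and $\E\QV_\tau<\infty$ by Eq.~\eqref{qv-bound}. Take expectations and set
$a_\beta=\kappa\,\E R_0$. Equations~\eqref{qv-bound} and \eqref{R} and the
Cauchy--Schwarz inequality bound $\E R_\tau$ as required in
Eq.~\eqref{stopped}.
\end{proof}

The second lemma uses the equations for the Fourier coefficients of the phase.
These appear in Refs.~\cite{QV,LQVV} and, in discrete form, in Ref.~\cite{FTW}.
We need no rate of decay.

\begin{lemma}\label{lem:unif}
As $s\to\infty$, the law of $\{X_s\}$ converges weakly to the uniform law on
$[0,1]$.
\end{lemma}

\begin{proof}
Let $e_k(s)=\E\,e^{2\pi ikM_s}$. Since $|e_k(s)|=|\E\,e^{2\pi ikX_s}|$, it
suffices, by Weyl's criterion, to show that $e_k(s)\to0$ for each $k\ge1$. With
$\mu=4k^2/\beta$, It\^o's formula gives
\[
s\,e_k'(s)+\mu\,e_k(s)=\frac\mu2\sum_\pm e^{\pm2\pi is}\,e_{k\pm1}(s).
\]
In particular, for each fixed $j$ we have $|e_j|\le1$ and $e_j'(s)=O(1/s)$.
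Multiply by $s^{\mu-1}$, integrate, and then integrate by parts once:
\begin{align*}
s^\mu e_k(s)-e_k(1)
 &=\frac\mu2\sum_\pm\int_1^sdu\,e^{\pm2\pi iu}\,u^{\mu-1}e_{k\pm1}(u)\\
 &=O\Big(1+s^{\mu-1}+\int_1^sdu\,u^{\mu-2}\Big)=o(s^\mu).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} O.~Bohigas, M.-J.~Giannoni and C.~Schmit, Characterization of
chaotic quantum spectra and universality of level fluctuation laws,
Phys. Rev. Lett. {\bf 52}, 1 (1984).

\bibitem{Mehta} M.~L.~Mehta, {\it Random Matrices}, 3rd ed. (Elsevier,
Amsterdam, 2004).

\bibitem{KS} R.~Killip and M.~Stoiciu, Eigenvalue statistics for CMV matrices:
from Poisson to clock via random matrix ensembles, Duke Math. J. {\bf 146}, 361
(2009).

\bibitem{VV09} B.~Valk\'o and B.~Vir\'ag, Continuum limits of random matrices and
the Brownian carousel, Invent. Math. {\bf 177}, 463 (2009).

\bibitem{RTK} R.~Riser, P.~Tian and E.~Kanzieper, Power spectra and
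autocovariances of level spacings beyond the Dyson conjecture, Phys. Rev. E
{\bf 107}, L032201 (2023).

\bibitem{Brody} T.~A.~Brody, J.~Flores, J.~B.~French, P.~A.~Mello, A.~Pandey and
S.~S.~M.~Wong, Random-matrix physics: spectrum and strength fluctuations,
Rev. Mod. Phys. {\bf 53}, 385 (1981).

\bibitem{TRK} P.~Tian, R.~Riser and E.~Kanzieper, On the asymptotic duality of
spectral variances in random matrix theory and the ``$1/6$'' formula,
J. Math. Phys. {\bf 67}, 123501 (2026); arXiv:2604.17150.

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, {\it An Introduction to the Theory
of Point Processes}, Vol.~II, 2nd ed. (Springer, New York, 2008), Chapter~13.

\bibitem{FMP} J.~B.~French, P.~A.~Mello and A.~Pandey, Statistical properties of
many-particle spectra.~II, Ann. Phys. {\bf 113}, 277 (1978).

\bibitem{RK} R.~Riser and E.~Kanzieper, Power spectrum of the circular unitary
ensemble, Physica D {\bf 444}, 133599 (2023).

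\bibitem{HV} D.~Holcomb and B.~Valk\'o, Large deviations for the
${\rm Sine}_\beta$ and ${\rm Sch}_\tau$ processes, arXiv:1311.2981.

\bibitem{NV} J.~Najnudel and B.~Vir\'ag, Uniform point variance bounds in
classical beta ensembles, arXiv:1904.00858.

\bibitem{FTW} R.~Feng, G.~Tian and D.~Wei, The Berry--Esseen theorem for circular
$\beta$-ensemble, arXiv:1905.09448.

\bibitem{LQVV} Y.~Li, Y.~Qu, B.~Valk\'o and B.~Vir\'ag, Analyticity of
${\rm Sine}_\beta$ pair correlations, arXiv:2611.26344.

\bibitem{RY} D.~Revuz and M.~Yor, {\it Continuous Martingales and Brownian
Motion}, 3rd ed. (Springer, Berlin, 1999).

\bibitem{VV17} B.~Valk\'o and B.~Vir\'ag, The ${\rm Sine}_\beta$ operator,
Invent. Math. {\bf 209}, 275 (2017).

\bibitem{PSV} G.~C.~Papanicolaou, D.~W.~Stroock and S.~R.~S.~Varadhan, Martingale
approach to some limit theorems, in {\it Papers from the Duke Turbulence
Conference} (Duke University, Durham, 1977).

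\bibitem{QV} Y.~Qu and B.~Valk\'o, On the pair correlation function of the
${\rm Sine}_\beta$ process, arXiv:2509.15446.

\end{thebibliography}
\end{document}
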